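\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{The Robust Coase Conjecture Fails with Three Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopolist sells several varieties of a durable good to unit-demand buyers and cannot commit to future prices. With two varieties, stationary equilibrium profits are known to converge, as price revisions become frequent, to the best profit from prices that clear the market at once. We show that this robust Coase conjecture does not extend to three varieties. In a market with four buyer types, every equilibrium at every discount factor earns more than the static monopoly profit, and the limit profit is that of the optimal mechanism under commitment. On an open set of markets that includes smooth positive densities, profit is bounded away from the market-clearing level in some equilibrium and in every stationary equilibrium. Finally, adding a small mass of buyers with tastes over three varieties to any one-good market yields a folk theorem, even though all valuations exceed cost. Behind these results is the seller's freedom to choose which variety she will mark down, which makes waiting a lottery for buyers.
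\end{abstract}

\section{Introduction}

Durable goods usually come in several versions, and a seller who wants to reach low-value customers need not discount all of them. A buyer who waits for a sale therefore faces two questions: how soon prices will fall, and whether they will fall on the version he wants.

The Coase conjecture addresses the first question. If the seller of a single good can revise her price frequently and valuations are bounded above cost, she sells almost immediately at almost the lowest valuation \citep{coase,flt,gsw}. \citet{ns} propose a general form of this prediction, which they call the robust Coase conjecture. Lack of commitment forces the seller to clear the market, but leaves her free to choose the prices at which it clears. Her limit profit should therefore be the \emph{optimal market-clearing profit}, the most she can earn from one price vector at which everybody buys. They prove this for stationary equilibria of regular markets with two varieties.

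This paper asks whether the same principle governs larger product lines. To our knowledge the question has been open. We show that the answer is negative as soon as there are three varieties.

Our first result concerns a market with four buyer types. The static monopoly prices clear this market, so the robust conjecture predicts that the seller simply posts them. Instead she earns strictly more in every equilibrium, stationary or not, and at every discount factor. As the discount factor tends to one, her profit converges to what she could earn by committing to an arbitrary mechanism with lotteries.

The seller achieves this by serving low-value buyers last. They do not care which variety they get, so once they are alone in the market she is willing to pick the discounted variety at random. Other buyers do care, and they pay a premium to avoid the lottery. The cost of waiting is a risk of mismatch, which does not shrink with the length of a period. The main work is to show that buyers can hold no other expectation in equilibrium.

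Our second result shows that the failure does not come from discreteness. On an open set of markets, including some with a smooth positive density on a cube, every stationary equilibrium beats the market-clearing profit by a fixed amount. We also construct an equilibrium, not necessarily stationary, that does so.

Our third result shows that the market need not even clear quickly. Start from any one-good market with a gap between cost and valuations, and add a small mass of low-value buyers who have tastes over three varieties. When players are patient, equilibrium profits range from nearly zero to nearly the monopoly profit. The ratio of equilibrium profit to market-clearing profit is thus unbounded.

\subsection{Relation to Literature}

The closest paper is \citet{ns}. In their two-variety model the market eventually clears, profit is at least the optimal market-clearing profit, and stationary equilibrium profits converge to that bound under regularity conditions. Their analysis nests the outside-option model of \citet{bp}. \citet{be} also study two varieties, and find that the seller earns exactly the static monopoly profit when static monopoly prices clear the market. Theorem~\ref{thm:unique} shows that this conclusion also changes with a third variety. \citet{whitmeyer} studies a buyer with additive values, and shows that bundling overcomes the lack of commitment when the number of goods grows fast relative to patience. We have unit demand and a fixed number of goods. Our Lemma~\ref{lem:floor} adapts his argument for a revenue floor.

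A second literature studies multiplicity in Coasian bargaining. \citet{ad} prove a folk theorem without a gap, and we use their device of punishing the seller by reversion to a low-profit equilibrium. \citet{li} obtains a folk theorem with a gap for a data broker who can offer only one contract per period. He uses the fact that several offers serve the lowest type equally well while differing in value to other types, so that the seller has credible flexibility over what she will offer later. We use the same source of flexibility, most directly in Proposition~\ref{prop:two}. In his model the multiplicity disappears when the seller can offer all products at once. Our seller prices every variety in every period.

Finally, it is well known that a seller with commitment can gain from lotteries over substitutes \citep{than,fx}, or from delaying one of several products \citep{rt}. Our seller can neither sell a lottery nor commit to one. The lottery arises from her future pricing.

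\section{Model}

\subsection{Primitives}

\paragraph{Seller.} A seller (she) produces $n$ varieties of a durable good at zero cost.

\paragraph{Buyers.} There is a continuum of buyers. Each buyer (he) wants one unit of at most one variety and privately knows his valuations $v\in V:=[0,\overline v]^n$. A \emph{market} is a finite Borel measure $\mu$ on $V$, with total mass $|\mu|$. It has a \emph{gap} if it is supported on $[\underline v,\overline v]^n$ for some $\underline v>0$. We write $v^+:=\max_i v_i$, and call a variety that attains this maximum a \emph{favorite}.

\paragraph{Prices.} Prices lie in $[0,\overline p]^n$, where $\overline p>\overline v$. We write $\infty$ for the prohibitive price $\overline p$. The \emph{uniform price} $q$ is the vector $q\one$, where $\one=(1,\dots,1)$.

\subsection{Timing and Solution Concept}

In each period $t=0,1,\dots$, a public signal is drawn uniformly from $[0,1]$, the seller posts a price vector, and each remaining buyer either buys one variety and leaves or waits. All players have discount factor $\delta\in(0,1)$. A sale of variety $i$ at price $p_i$ in period $t$ gives the seller $\delta^tp_i$ and the buyer $\delta^t(v_i-p_i)$. A buyer who never buys gets zero.

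Individual buyers are negligible, so a history consists of past signals and prices. Strategies are Borel behavioral strategies. They determine at each history the \emph{residual market} $\nu\le\mu$ of buyers who have not yet bought. An \emph{equilibrium} is a profile in which, at every history, the seller's strategy is optimal given the residual market and the strategy of every type $v\in V$ is optimal. It is \emph{stationary} if each buyer's behavior depends only on his type and the current price vector.

The public signal gives existence and convexity of the set of equilibrium payoffs (Lemma~\ref{lem:rec}). Statements about all equilibria apply in particular to those that ignore it.

\section{Benchmarks}\label{sec:bench}

\subsection{Static Profits}

The \emph{static monopoly profit} $\pi^m(\mu)$ is the supremum of revenue from one take-it-or-leave-it price vector, with ties broken in the seller's favor. The \emph{optimal market-clearing profit} $\pi^c(\mu)$ is the same supremum over vectors $p$ with $\max_i(v_i-p_i)\ge0$ for $\mu$-almost every $v$.

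A \emph{mechanism} assigns to each type an allocation $x(v)\in\mathbb R^n_+$ with $\sum_ix_i(v)\le1$ and a payment $\tau(v)$, such that $U(v):=v\cdot x(v)-\tau(v)$ satisfies
\begin{equation}\label{eq:ic}
U(v)\ge0,\qquad U(v')\ge U(v)+(v'-v)\cdot x(v)\qquad\text{for all }v,v'.
\end{equation}
It follows that $U$ is convex and $1$-Lipschitz in the sup norm, and that
\begin{equation}\label{eq:pay}
\tau(v)\le v^+-U(v).
\end{equation}
The \emph{commitment profit} $\pi^*(\mu)$ is the supremum of $\int\tau\dd\mu$ over mechanisms. Clearly $\pi^c\le\pi^m\le\pi^*$.

Any seller strategy, together with a best reply of the buyers, induces a mechanism. Let $x_i(v)$ be the expected discounted probability that type $v$ buys variety $i$, and let $\tau(v)$ be his expected discounted payment. Then \eqref{eq:ic} holds because each type can wait forever or imitate any other. Equilibrium profit is therefore at most $\pi^*$.

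\subsection{A Four-Type Market}

Let $n=3$ and consider the types
\[
L=(1,1,1),\qquad A=(3,2,2),\qquad B=(3,1,3),\qquad C=(3,3,1).
\]
Variety 1 is a general-purpose version that suits everyone. Varieties 2 and 3 are specialized: one suits $C$, the other suits $B$, and each is a partial match for $A$. Type $L$ has a low valuation and no preference. Let $\mu^0$ give mass $4$ to $L$ and mass $1$ to each of $A$, $B$ and $C$.

\begin{proposition}[Static Benchmarks]\label{prop:static}
We have $\pi^c(\mu^0)=\pi^m(\mu^0)=9$ and $\pi^*(\mu^0)=10$.
\end{proposition}

The prices $(2,1,2)$ are statically optimal and clear the market. An optimal mechanism sells variety 1 at price $2$, and an even lottery over varieties 2 and 3 at price $1$. It does better because $C$ can no longer obtain a favorite at the price meant for $L$.

\section{Main Results}\label{sec:main}

Throughout this section $n=3$.

\begin{theorem}[Every Equilibrium Beats Static Monopoly]\label{thm:unique}
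In the market $\mu^0$, for every $\delta\in(0,1)$, an equilibrium exists and every equilibrium yields the profit $9+\delta$. In every equilibrium, types $A$, $B$ and $C$ buy a favorite in period $0$ at price $3-\delta$. Type $L$ buys in period $1$ at price $1$, and receives varieties 2 and 3 with probability $1/2$ each.
\end{theorem}

Profit thus exceeds $\pi^m=\pi^c$ at every discount factor and converges to $\pi^*$. Contrary to the usual Coasian comparison, it rises as price revisions become more frequent.

The equilibrium path is easy to understand. Once only $L$ remains, the seller does not care which variety she marks down. An even lottery over the specialized varieties leaves each of $A$, $B$ and $C$ a surplus of $1$, so each will pay $3-\delta$ a period earlier.

It is less evident why the seller can count on this continuation. Suppose she offers variety 1 for slightly less than $3-\delta$. If $A$ buys, then $B$ and $C$ cannot gain by waiting, since she could mark down the variety that the larger waiting group dislikes. The remaining danger is that $A$ also waits, expecting a better offer. We rule this out by bounding his continuation utility across all residual markets and all equilibria. The bound uses the fact that $A$ is the midpoint of $B$ and $C$, so that any rent left to him must also be left, on average, to them.

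The argument does not depend on the particular masses.

\begin{corollary}\label{cor:masses}
Give $L,A,B,C$ positive masses $f,\alpha,\beta,\gamma$, and let $m=\alpha+\beta+\gamma$. Every equilibrium yields at least $(3-\delta)m+\delta f$, whereas
\[
\pi^c=f+m+\max\{\alpha+\beta,\ \alpha+\gamma,\ 2\beta,\ 2\gamma\}.
\]
If $|\beta-\gamma|<\alpha$, equilibrium profits are therefore bounded away from $\pi^c$ as $\delta\to1$.
\end{corollary}

The convergence theorem of \citet{ns} concerns stationary equilibria of regular markets. The next result shows that the prediction also fails on that ground.

\begin{theorem}[Smooth Markets]\label{thm:smooth}
There are a weakly open set $\mathcal O$ of markets on $[1,4]^3$, containing markets with smooth and strictly positive densities, and a number $\underline\delta<1$, such that for all $\mu\in\mathcal O$ and $\delta\ge\underline\delta$:
\begin{enumerate}
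\item[(i)] some equilibrium yields at least $\pi^c(\mu)+1/2$;
\item[(ii)] every stationary equilibrium yields at least $\pi^c(\mu)+1/2$.
\end{enumerate}
\end{theorem}

The markets in $\mathcal O$ put most of their mass near the four types above. The buyers near $A$ are slightly more eager than the midpoint of those near $B$ and $C$, so they leave as soon as both of the other groups begin to buy. We do not prove that stationary equilibria exist in these markets. If they do, they violate the robust conjecture, and part (i) holds in either case.

We next turn to multiplicity. The building block is the market $\sigma$ that gives mass $10$ to $L=(1,1,1)$ and mass $1$ to each of the six permutations of $(4,2,1)$.

Let $G$ be any probability distribution with compact support in $(0,\infty)$, and let $\pi^m(G):=\max_q q\,G([q,\infty))$ be its one-good monopoly profit. For $s,\eta>0$, the market $\mu_{s,\eta}$ consists of two groups. A unit mass of \emph{flat} buyers have valuations $v\one$, with $v$ distributed according to $G$. The other group is a copy of $\sigma$ with valuations multiplied by $s$ and masses multiplied by $\eta$. This market has a gap.

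\begin{theorem}[A Folk Theorem with a Gap]\label{thm:folk}
Fix $G$ and $\epsilon>0$. For all sufficiently small $s$ and $\eta$, we have $\pi^c(\mu_{s,\eta})\le\epsilon$, and there is $\underline\delta<1$ such that, for all $\delta\ge\underline\delta$, every number in
\[
[\epsilon,\ \pi^m(G)-\epsilon]
\]
is an equilibrium profit in $\mu_{s,\eta}$.
\end{theorem}

If the added buyers were also flat, this would be a one-good market with an atom at a positive lowest valuation, and every equilibrium would be Coasian \citep{gsw}. Small taste differences among a few buyers overturn that conclusion. The proof starts from the following fact.

\begin{proposition}\label{prop:two}
For every $\delta\in(0,1)$, the market $\sigma$ has an equilibrium with profit $24$ and an equilibrium with profit $24+2\delta$.
\end{proposition}

When only $L$ remains, the seller is indifferent both about which variety to mark down and about the prices of the others. If buyers expect those other prices to be moderate, she does best to clear the market at once. If they expect them to be prohibitive, she can charge more up front.

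The difference between the two profits does not vanish as $\delta\to1$. The gain from a small Coasian deviation against the flat buyers does vanish. A patient seller can therefore be held to a low price for the flat buyers by the promise of favorable play in $\sigma$, however small that part of the market is. The resulting low-profit equilibrium then deters her from cutting prices early. In the high-profit equilibria she sells first at nearly the monopoly price, and then waits for a length of real time that does not shrink with the period.

\section{Discussion}\label{sec:disc}

\subsection{Why Two Varieties Are Different}

The following intuition plays no part in the proofs. With two varieties, once everybody is served without delay, the only remaining question is which variety each buyer gets. The answer depends on the single number $v_1-v_2$. If the lowest type is indifferent between the varieties, the seller faces a one-dimensional screening problem, in which lotteries do no better than posted prices. With three varieties, two valuation differences matter, and lotteries can be valuable even when the market must clear. Theorem~\ref{thm:unique} shows that the dynamic game can deliver this value to the seller.

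\subsection{What Survives}

Two parts of the two-variety theory hold for any number of varieties.

\begin{proposition}\label{prop:survive}
Let $n$ be arbitrary and let $\mu$ have a gap. In every equilibrium, the expected mass of remaining buyers tends to zero as $t\to\infty$. Every stationary equilibrium yields at least $\pi^c(\mu)$.
\end{proposition}

Eventual market clearing is thus a general consequence of limited commitment. It does not determine profit, even when clearing takes only two periods.

\section{Conclusion}

With three varieties, the optimal market-clearing profit no longer describes a durable-goods monopolist who cannot commit. Uncertainty about which variety will be marked down can screen buyers as well as a contractual lottery does, and expectations about the other prices can support a folk theorem despite a gap.

We have not characterized limit profits in general markets. We also do not know whether a nonstationary equilibrium can yield less than $\pi^c$ when $n\ge3$, or whether there is a market with a positive density on a cube in which all equilibria stay bounded above $\pi^c$.

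\begin{thebibliography}{99}
\bibitem[Abreu et~al.(1990)]{aps} Abreu, D., D. Pearce, and E. Stacchetti (1990): ``Toward a Theory of Discounted Repeated Games with Imperfect Monitoring,'' \emph{Econometrica}, 58, 1041--1063.
\bibitem[Ausubel and Deneckere(1989)]{ad} Ausubel, L. M., and R. J. Deneckere (1989): ``Reputation in Bargaining and Durable Goods Monopoly,'' \emph{Econometrica}, 57, 511--531.
\bibitem[Board and Pycia(2014)]{bp} Board, S., and M. Pycia (2014): ``Outside Options and the Failure of the Coase Conjecture,'' \emph{American Economic Review}, 104, 656--671.
\bibitem[Buehler and Eschenbaum(2021)]{be} Buehler, S., and N. Eschenbaum (2021): ``Dynamic Monopoly Pricing with Multiple Varieties: Trading Up,'' arXiv:2108.07146.
\bibitem[Coase(1972)]{coase} Coase, R. H. (1972): ``Durability and Monopoly,'' \emph{Journal of Law and Economics}, 15, 143--149.
\bibitem[Fay and Xie(2008)]{fx} Fay, S., and J. Xie (2008): ``Probabilistic Goods: A Creative Way of Selling Products and Services,'' \emph{Marketing Science}, 27, 674--690.
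\bibitem[Fudenberg et~al.(1985)]{flt} Fudenberg, D., D. K. Levine, and J. Tirole (1985): ``Infinite-Horizon Models of Bargaining with One-Sided Incomplete Information,'' in \emph{Game-Theoretic Models of Bargaining}, ed. by A. E. Roth, Cambridge University Press.
\bibitem[Gul et~al.(1986)]{gsw} Gul, F., H. Sonnenschein, and R. Wilson (1986): ``Foundations of Dynamic Monopoly and the Coase Conjecture,'' \emph{Journal of Economic Theory}, 39, 155--190.
\bibitem[Harris et~al.(1995)]{hrr} Harris, C., P. Reny, and A. Robson (1995): ``The Existence of Subgame-Perfect Equilibrium in Continuous Games with Almost Perfect Information: A Case for Public Randomization,'' \emph{Econometrica}, 63, 507--544.
\bibitem[Li(2025)]{li} Li, Z. (2025): ``Selling Consumer Data under Limited Commitment,'' arXiv:2507.13137.
\bibitem[Nava and Schiraldi(2019)]{ns} Nava, F., and P. Schiraldi (2019): ``Differentiated Durable Goods Monopoly: A Robust Coase Conjecture,'' \emph{American Economic Review}, 109, 1930--1968.
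\bibitem[Rochet and Thanassoulis(2019)]{rt} Rochet, J.-C., and J. Thanassoulis (2019): ``Intertemporal Price Discrimination with Two Products,'' \emph{RAND Journal of Economics}, 50, 951--973.
\bibitem[Simon and Zame(1990)]{sz} Simon, L. K., and W. R. Zame (1990): ``Discontinuous Games and Endogenous Sharing Rules,'' \emph{Econometrica}, 58, 861--872.
\bibitem[Thanassoulis(2004)]{than} Thanassoulis, J. (2004): ``Haggling over Substitutes,'' \emph{Journal of Economic Theory}, 117, 217--245.
\bibitem[Whitmeyer(2026)]{whitmeyer} Whitmeyer, M. (2026): ``More Goods Means More Commitment,'' arXiv:2610.18581.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proofs of the Results in Section~\ref{sec:bench}}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
Fix a mechanism. Write $U_A$ for $U(A)$, $\tau_A$ for $\tau(A)$, and so on, and let $x=x(A)$. The definition of $U_A$, together with \eqref{eq:ic} and \eqref{eq:pay}, gives
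\begin{equation}\label{eq:three}
\begin{aligned}
\tau_A&\le3-U_A-x_2-x_3,\\
\tau_B&\le3-U_B\le3-U_A+x_2-x_3,\\
\tau_C&\le3-U_C\le3-U_A-x_2+x_3.
\end{aligned}
\end{equation}
Let $y=x(L)$ and $Y=y_1+y_2+y_3$. Then $\tau_L\le Y$, and \eqref{eq:ic} gives $U_A\ge Y+y_1$. Hence
\begin{equation}\label{eq:upper}
\int\tau\dd\mu^0\le 9+Y-3y_1-x_2-x_3 .
\end{equation}
So $\pi^*\le10$, and the mechanism described after the proposition attains $10$.

Now suppose some variety can be bought immediately at a price of at most $1$. If $p_1\le1$, every type pays at most $1$ by \eqref{eq:pay}. If $p_2\le1$, then $\tau_L,\tau_C\le1$ and $U_A\ge1$, so $\tau_A+\tau_B\le4$ by \eqref{eq:three}. The case $p_3\le1$ is symmetric. Thus
\begin{equation}\label{eq:cheap}
\min_ip_i\le1\quad\Longrightarrow\quad\int\tau\dd\mu^0\le9 .
\end{equation}
A static price vector with $\min_ip_i>1$ has $Y=0$, and earns at most $9$ by \eqref{eq:upper}. The vector $(2,1,2)$ clears the market and earns $9$.
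\end{proof}

\subsection{Proofs of the Results in Section~\ref{sec:main}}

We begin with three lemmas that hold for every $n$. The first is a recursive description of equilibrium payoffs. It follows standard lines \citep{aps,sz,hrr}.

Fix $\mu$ and $\delta$. The set $M=\{\nu:0\le\nu\le\mu\}$ is compact and metrizable in the weak topology. Let $K$ be the compact convex set of pairs $(R,U)$ in which $0\le R\le\overline p|\mu|/(1-\delta)$ and $U:V\to[0,\overline v]$ is $1$-Lipschitz in the sup norm, with the uniform topology. Let $E(\nu)\subseteq K$ be the set of pairs of seller profit and buyer utility generated by equilibria of the market $\nu$. Note that $(0,0)\in E(0)$, since in an empty market the seller may post prohibitive prices forever.

Let $W$ be a correspondence from $M$ to $K$. A \emph{$W$-response} to $p$ at $\nu$ is a splitting $\nu=\nu_0+\nu_1+\dots+\nu_n$ and a continuation $(R',U')\in W(\nu_0)$ such that, with
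\[
U(v):=\max\bigl\{\delta U'(v),\ \max_i(v_i-p_i)\bigr\},
\]
the measure $\nu_0$ of waiting buyers is concentrated on $\{U=\delta U'\}$, and each $\nu_i$ with $i\ge1$ is concentrated on $\{v:U(v)=v_i-p_i\}$. Its \emph{profit} is $R=\sum_{i\ge1}p_i|\nu_i|+\delta R'$, and its \emph{value} is $(R,U)$. It is \emph{enforceable} if every price vector has a $W$-response at $\nu$ with profit at most $R$. Let $TW(\nu)$ be the closed convex hull of the values of enforceable $W$-responses. The operator $T$ is monotone.

A \emph{response}, without qualification, is an $E$-response. Every response induces a mechanism, and so satisfies \eqref{eq:ic} and \eqref{eq:pay}. Let $w(\nu)$ be the supremum over $p$ of the lowest profit of a response to $p$ at $\nu$.

\begin{lemma}\label{lem:rec}
\begin{enumerate}
\item[(i)] If $W$ has nonempty convex values and a closed graph, every $p$ has a $W$-response at every $\nu$. The correspondence $E$ has these properties.
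\item[(ii)] $E=TE$, and a response is enforceable if and only if $R\ge w(\nu)$. Hence every equilibrium yields at least $w(\nu)$, and if some response has profit $R$, some equilibrium yields at least $R$.
\item[(iii)] If $W\subseteq T(W\cup E)$, then $W\subseteq E$.
\item[(iv)] If $(R,U)\in E(\nu)$, $d\in(0,1]$ and $\delta dR\ge w(\nu)$, then $(dR,dU)\in E(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ have nonempty convex values and a closed graph. A splitting satisfies the buyers' conditions exactly when
\[
\delta\int U'\dd\nu_0+\sum_{i\ge1}\int(v_i-p_i)\dd\nu_i=\int U\dd\nu .
\]
This equation is affine in the splitting and is preserved under joint limits of all its arguments. Map a splitting and a pair $(R',U')$ to the product of the set of splittings satisfying the equation and the set $W(\nu_0)$. The Kakutani--Fan--Glicksberg theorem gives a fixed point, which is a $W$-response.

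The set of all $(\nu,p,W\text{-response})$ is compact. So the lowest profit of a $W$-response to $p$ is attained and is lower semicontinuous in $\nu$, and its supremum over $p$ is also lower semicontinuous. The enforceable $W$-responses therefore have a compact graph. They exist at each $\nu$, since the most profitable $W$-response is enforceable. The closed convex hull of a compact subset of $K$ is the set of means of probability measures on it. It follows that $TW$ has nonempty convex values and a closed graph.

Let $W_0\equiv K$ and $W_{k+1}=TW_k$. These correspondences decrease, so $W_\infty=\bigcap_kW_k$ has the same three properties. By compactness, the values of enforceable $W_k$-responses decrease to those of enforceable $W_\infty$-responses, and so do their closed convex hulls. Thus $W_\infty=TW_\infty$. By monotonicity, any $W$ with $W\subseteq TW$ lies in $W_\infty$.

We claim that $E=W_\infty$. In an equilibrium, every first-period price is followed by an $E$-response, and the seller almost surely chooses a most profitable one. So $E\subseteq TE$, and hence $E\subseteq W_\infty$.

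For the converse, we use the fact that correspondences with compact graphs between compact metric spaces have Borel selections. For each $(\nu,e)$ with $e\in W_\infty(\nu)$, select a lottery over prices and enforceable $W_\infty$-responses with mean value $e$. For each $(\nu,p)$, select a least profitable $W_\infty$-response. Define strategies with state $(\nu,e)$ as follows. The public signal draws a price and a response from the lottery. Any other price is met with its least profitable response. The state then moves to the waiting measure and continuation of the response that is played. Buyers mix according to jointly Borel versions of the densities $\mathrm d\nu_i/\mathrm d\nu$, replaced by an optimal action on the null set where these do not define an optimal mixture. Payoffs are bounded and discounted, so these strategies deliver the promised values, and they form an equilibrium by the one-shot deviation principle.

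This proves (i) and (ii). For (iii), note that $W\cup E\subseteq T(W\cup E)$. For (iv), choose $k$ with $\delta^{k+1}<d\le\delta^k$. Posting prohibitive prices for one period multiplies a value by $\delta$. Since $\delta^{k+1}R\ge w(\nu)$, part (ii) and induction give $\delta^j(R,U)\in E(\nu)$ for all $j\le k+1$. Convexity completes the proof.
\end{proof}

The next lemma adapts the revenue floor in \citet{whitmeyer}.

\begin{lemma}\label{lem:floor}
If $v^+\ge c$ for $\nu$-almost every $v$, every equilibrium of $\nu$ yields at least $c|\nu|$.
\end{lemma}

\begin{proof}
Let $r$ be the infimum of profit per buyer over all equilibria of all nonzero markets $\nu'\le\nu$. Suppose $r<c$, and choose $q$ with $r<q<(1-\delta)c+\delta r$. If $\nu_0\ne0$ in a response to the uniform price $q$ at such a market, then by \eqref{eq:pay}
\[
\int(v^+-q)\dd\nu_0\le\delta\int U'\dd\nu_0\le\delta\int(v^+-r)\dd\nu_0 .
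\]
This implies $q\ge(1-\delta)c+\delta r$, which is false. So everybody buys, and $r\ge q$, a contradiction.
\end{proof}

In a stationary equilibrium, let $\omega_p(v)$ be the probability that type $v$ waits at the prices $p$. For a number $q$, write $\omega_q$ for $\omega_{q\one}$.

\begin{lemma}\label{lem:stat}
Fix a stationary equilibrium. If $\max_i(v_i-p_i)\ge\xi>0$ for $\mu$-almost every $v$, then $\omega_p=0$ $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
Suppose $\rho:=\omega_p\mu\ne0$. Let $\bar q$ be the supremum of the $q$ with $\omega_q=0$ $\rho$-almost everywhere. This set contains $0$, since $v^+>0$ and $\delta<1$, and $\bar q\le\overline v$. By stationarity, the seller earns at least $\bar q|\nu|$ at any history with residual market $\nu\le\rho$.

Take $q\in(\bar q,\overline p]$ and let $\nu=\omega_q\omega_p\mu\ne0$. This is the residual market after $p$ and $q\one$ are posted in either order. Let $D$ be the average of $v^+-\bar q$ under $\nu$. After either order, the average continuation utility under $\nu$ is at most $D$, by \eqref{eq:pay}. If $q\one$ comes second, the decision to wait requires $D-(q-\bar q)\le\delta D$. If $p$ comes second, it requires $\xi\le\delta D$. Hence $\xi\le(q-\bar q)/(1-\delta)$, which fails for $q$ close to $\bar q$.
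\end{proof}

We also use the following observation. Let $\theta\in(0,1)$ and $h\ge0$. Adding the two preference inequalities shows that
\begin{equation}\label{eq:tilt}
\begin{gathered}
\text{if a buyer weakly prefers $i$ to $j$ at $p$, and $j$ to $i$ at $(1-\theta)p+h\one$,}\\
\text{then $p_j\ge p_i$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:unique} and Corollary~\ref{cor:masses}]
Existence follows from Lemma~\ref{lem:rec}. In Steps 1--3, $\mu$ is any market with positive masses on the four types. We let $\nu\le\mu$ range over markets with masses $(f,\alpha,\beta,\gamma)$ and $f>0$. Write $m=\alpha+\beta+\gamma$ and $S=\alpha\tau_A+\beta\tau_B+\gamma\tau_C$.

\medskip\noindent\textbf{Step 1. The seller can clear the market.}
Let $g$ be the supremum of $U_L$ over all such $\nu$ and all their equilibria. Consider a response to a vector $p$ with $\min_ip_i<1-\delta g$. No mass of $L$ waits, since waiting would give at most $\delta g$. All waiting buyers thus have $v^+=3$, so their continuation utility is zero by Lemma~\ref{lem:floor} and \eqref{eq:pay}. Buying the cheapest variety gives them positive utility. Hence everybody buys.

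Such a response is not enforceable. Let $R$ be its profit, and take $h>0$ with $\min_ip_i+h<1-\delta g$. Everybody also buys at $(1-\theta)p+h\one$, capped at $\overline p$. By \eqref{eq:tilt}, this yields at least $(1-\theta)R+h|\nu|$, which exceeds $R$ for small $\theta$.

Every enforceable response therefore has $\min_ip_i\ge1-\delta g$, and gives $L$ at most $\delta g$ whether he buys or waits. By Lemma~\ref{lem:rec}(ii), $g\le\delta g$, so $g=0$.

It follows that everybody buys whenever some price is below $1$. At $(1-\theta)(2,1,2)$, types $A$ and $B$ strictly prefer an expensive variety. At $(1-\theta)(3,1,3)$, type $B$ does. Letting $\theta\to0$ and using symmetry,
\begin{equation}\label{eq:static}
w(\nu)\ge f+m+\max\{\alpha+\beta,\ \alpha+\gamma,\ 2\beta,\ 2\gamma\}.
\end{equation}
Since $\tau_L\le1$, every equilibrium and every enforceable response has $S\ge w(\nu)-f$.

\medskip\noindent\textbf{Step 2. The seller can sell to $A$, $B$ and $C$ first.}
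Let $u$ be the larger of $1$ and the supremum of $U_A$ over all equilibria of all $\nu$ with $f,\alpha>0$. Since $U_A\le U_L+2$, we have $u\le2$. Consider a response to $(q,\infty,\infty)$ with $1<q<3-\delta u$.

All of $L$ waits. No mass of $A$ waits, since waiting would give at most $\delta u<3-q$. Suppose masses $\beta_0$ of $B$ and $\gamma_0$ of $C$ wait, with $\beta_0+\gamma_0>0$. Each waiting buyer of these types has $U'>u\ge1$, so by \eqref{eq:pay} they pay less than $2(\beta_0+\gamma_0)$ in the continuation. By \eqref{eq:static} they pay at least $\beta_0+\gamma_0+2\max\{\beta_0,\gamma_0\}$, a contradiction. So only $L$ waits. Lemma~\ref{lem:floor} then gives
\begin{equation}\label{eq:dynamic}
w(\nu)\ge(3-\delta u)m+\delta f .
\end{equation}

\medskip\noindent\textbf{Step 3. The bound $u$ equals $1$.}
Take an enforceable response to some $p$ at a market with $f,\alpha>0$. We show that $U_A\le\max\{1,\delta u\}$. By \eqref{eq:three},
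\begin{equation}\label{eq:S}
S\le(3-U_A)m+(\beta-\gamma-\alpha)x_2+(\gamma-\beta-\alpha)x_3 .
\end{equation}

\emph{Case 1: $|\beta-\gamma|>\alpha$.} Say $\beta>\alpha+\gamma$. Then \eqref{eq:S} gives $S\le(3-U_A)m+2\beta-m$, while \eqref{eq:static} gives $S\ge m+2\beta$. So $U_A\le1$.

\emph{Case 2: $|\beta-\gamma|\le\alpha$ and $\min_ip_i>1$.} Now \eqref{eq:S} gives $S\le(3-U_A)m$. Type $L$ waits, so $\tau_L\le\delta$, and \eqref{eq:dynamic} gives $S\ge(3-\delta u)m$. So $U_A\le\delta u$.

\emph{Case 3: $\min_ip_i\le1$.} If $p_1\le1$, then $S\le m$, which contradicts \eqref{eq:static}. By symmetry suppose $p_2\le1$. Then $\tau_C\le1$, and \eqref{eq:three} gives
\begin{equation}\label{eq:S2}
S\le\gamma+(3-U_A)(\alpha+\beta)+\max\{\beta-\alpha,0\}.
\end{equation}
By \eqref{eq:static}, $S\ge\gamma+2(\alpha+\beta)+\max\{\beta-\alpha,0\}$. So $U_A\le1$.

By Lemma~\ref{lem:rec}(ii), $u\le\max\{1,\delta u\}$, and therefore $u=1$.

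The profit bound in the corollary is now \eqref{eq:dynamic}. For the formula for $\pi^c$, note that a market-clearing vector has some price at most $1$. If $p_1\le1$, it earns at most $f+m$. If $p_2\le1$, then $U_A\ge1$, and by \eqref{eq:S2} it earns at most $f+m+\max\{\alpha+\beta,2\beta\}$. One of $(2,1,2)$ and $(3,1,3)$ attains this amount. The case $p_3\le1$ is symmetric. Finally, if $|\beta-\gamma|<\alpha$ and all masses are positive, the maximum in the formula is less than $m$, so $\pi^c<2m+f$.

\medskip\noindent\textbf{Step 4. The outcome in $\mu^0$.}
By \eqref{eq:dynamic}, $w(\mu^0)\ge9+\delta$. By \eqref{eq:cheap}, every enforceable response has $\min_ip_i>1$, and so $Y\le\delta$. By \eqref{eq:upper}, its profit is exactly $9+\delta$, and all the inequalities leading to \eqref{eq:upper} bind.

Thus $Y=\tau_L=\delta$ and $y_1=0$, so $L$ buys variety 2 or 3 in period $1$ at price $1$. Also $U_A=U_B=U_C=\delta$ and $\tau_A=\tau_B=\tau_C=3-\delta$, so these types buy a favorite in period $0$. Finally, \eqref{eq:ic} gives $U_B\ge2y_3$ and $U_C\ge2y_2$. Since $y_2+y_3=\delta$, both equal $\delta/2$.
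\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\overline v=4$, let $\kappa>0$ be small, and set $\underline\delta=1-\kappa$. Throughout, $O(\kappa)$ denotes a quantity bounded by an absolute constant times $\kappa$. Let $N_L,N_A,N_B,N_C$ be the relatively open sup-norm balls in $[1,4]^3$ of radius $\kappa$ around
\[
(1,1,1),\qquad(3+6\kappa,2,2),\qquad(3+2\kappa,1,3),\qquad(3+2\kappa,3,1).
\]
Variety 1 is the unique favorite on the last three. Let $\mathcal O$ be the set of markets on $[1,4]^3$ with
\[
\mu(N_L)>\tfrac12-\kappa,\qquad\mu(N_A),\mu(N_B),\mu(N_C)>1-\kappa,\qquad|\mu|<\tfrac72+\kappa .
\]
This set is weakly open and contains markets with smooth positive densities. For $\mu\in\mathcal O$, the mass outside the four balls is below $5\kappa$, and the balls have masses within $4\kappa$ of $\frac12,1,1,1$. Write $N=N_B\cup N_C$ and $q^*=1.9$.

\medskip\noindent\textbf{Step 1. Static bounds.}
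The inequalities \eqref{eq:three} hold up to $O(\kappa)$ for any three types drawn from $N_A$, $N_B$ and $N_C$. A market-clearing vector has a price below $1+\kappa$. By the argument for \eqref{eq:cheap}, any such three types then pay at most $5+O(\kappa)$ in total. Hence $\pi^c(\mu)\le5.5+O(\kappa)$. For both parts of the theorem it thus suffices to establish a profit of $6.2-O(\kappa)$.

At the prices $(3-\kappa,1-\kappa,3-\kappa)$, every buyer can get utility at least $\kappa$, and buyers in $N_B$ strictly prefer variety 1 to variety 2. The symmetric statement holds for $(3-\kappa,3-\kappa,1-\kappa)$ and $N_C$. If everybody in $\nu\le\mu$ buys, the better of these two vectors therefore earns at least
\[
\ell(\nu):=(1-\kappa)|\nu|+\nu(N).
\]

\medskip\noindent\textbf{Step 2. Two facts about uniform prices.}
Consider a response to a uniform price $q\le q^*$ at a market $\nu\le\mu$.

\emph{(a) If some $b\in N_B$ and some $c\in N_C$ weakly prefer to buy, every $a\in N_A$ strictly prefers to buy.} Let $z=(b+c)/2$. Convexity of $U'$ gives $z_1-q\ge\delta U'(z)$. We have $a_1-z_1>2\kappa>|a_i-z_i|$ for $i=2,3$, so $U'(a)\le U'(z)+a_1-z_1$. Hence
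\[
a_1-q-\delta U'(a)\ge(1-\delta)(a_1-z_1)>0 .
\]

\emph{(b) If $\nu_0(N_A)=0$ and $R'\ge\ell(\nu_0)$, then $\nu_0(N)=O(\kappa)$.} A waiting buyer has $\delta U'(v)\ge v^+-q$. By \eqref{eq:pay}, his continuation payment satisfies
\begin{equation}\label{eq:waiter}
\tau'(v)\le q-(1-\delta)U'(v).
\end{equation}
So $R'\le q\nu_0(N)+\nu_0(N_L)+O(\kappa)$, while $\ell(\nu_0)\ge2\nu_0(N)+\nu_0(N_L)-O(\kappa)$. Since $2-q\ge0.1$, the claim follows.

If the hypotheses of (b) hold at $\nu=\mu$ and $q>1+\kappa$, then all of $N_L$ waits, and the profit of the response is at least
\begin{equation}\label{eq:gain}
3q+\tfrac12-O(\kappa).
\end{equation}
At $q=q^*$ this is $6.2-O(\kappa)$.

\medskip\noindent\textbf{Step 3. Proof of (i).}
Let $W(\nu)=\{(R,U)\in E(\nu):R\ge\ell(\nu)\}$. Each price vector in Step 1 has a response in which everybody buys, with continuation $(0,0)$. So $W(\nu)$ is nonempty by Lemma~\ref{lem:rec}(ii). It is convex, and the graph of $W$ is closed because $\ell$ is lower semicontinuous.

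Remove $N_A$ from $\mu$ and take a $W$-response to the uniform price $q^*$ at the remaining market. By (b), most of $N_B$ and most of $N_C$ buy. By (a), assigning $N_A$ to variety 1 gives a response at $\mu$. The bound \eqref{eq:gain} and Lemma~\ref{lem:rec}(ii) prove (i).

\medskip\noindent\textbf{Step 4. Proof of (ii).}
Fix a stationary equilibrium. By Lemma~\ref{lem:stat} and Step 1, the seller earns at least $\ell(\nu)$ at every history with residual market $\nu$. Let $Q$ be the set of $q\in[0,q^*]$ such that positive masses of both $N_B$ and $N_C$ buy when the uniform price $q$ is posted in period $0$. Then $0\in Q$. By (a) and (b),
\begin{equation}\label{eq:Q}
\omega_q=0\text{ on }N_A\quad\text{and}\quad\int_N\omega_q\dd\mu=O(\kappa)\qquad\text{for all }q\in Q .
\end{equation}
If $\sup Q=q^*$, then \eqref{eq:gain} proves (ii).

Suppose $\sup Q<q^*$. Choose $q\in Q$ and $q'\in(\sup Q,q^*]$ with $q'-q\le\kappa(1-\delta)$. Consider a history at which the uniform price $q'$ was posted in period $0$. The residual market $\nu$ contains all of $N_B$ or all of $N_C$, so $\nu(N)>1-\kappa$. Let $\tau'$ and $U'$ describe the continuation. On $N$, waiting buyers have $U'\ge v^+-q'\ge1$.

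Let the seller deviate at this history by posting the uniform price $q$ and then following her original random sequence of prices, one period late. Buyers are stationary, so her gain is
\[
\int(1-\omega_q)(q-\tau')\dd\nu-(1-\delta)\int\omega_q\,\tau'\dd\nu .
\]
By \eqref{eq:waiter} at $q'$, and by \eqref{eq:Q}, the first integral is at least
\[
(1-\delta)\int_N(1-\omega_q)\dd\nu-(q'-q)|\mu|\ge(1-\delta)\bigl(1-O(\kappa)\bigr).
\]
By \eqref{eq:Q}, the measure $\omega_q\nu$ has mass $O(\kappa)$ outside $N_L$, so the second integral is at most $\frac12+O(\kappa)$. The gain is thus at least $(1-\delta)(\frac12-O(\kappa))$. This is positive for small $\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $\mathcal F$ be the set of markets with mass $10$ on $L$ and, for each $i$, a common mass $k_i\in[0,1]$ on the two permutations of $(4,2,1)$ whose favorite is $i$. Call these two types \emph{group $i$}. Let $k=k_1+k_2+k_3$ and
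\[
\Lambda(\nu):=10+6k-4\min_ik_i .
\]
Then $\sigma\in\mathcal F$ and $\Lambda(\sigma)=24$.

Let $p^j$ charge $1$ for variety $j$ and $3$ for the others, and let $U^j(v)=\max\{0,\max_i(v_i-p^j_i)\}$. A buyer in group $i$ gets $3$ if $i=j$ and $1$ otherwise, and is always willing to choose his favorite. If $j$ minimizes $k_j$, the response to $p^j$ in which $L$ buys $j$ and all others buy their favorite, with continuation $(0,0)$, has value $(\Lambda(\nu),U^j)$. Let $W(\nu)$ be the convex hull of these values for $\nu\in\mathcal F$, and let it be empty otherwise. We show that at each $\nu\in\mathcal F$, every $p$ has a $(W\cup E)$-response with profit at most $\Lambda(\nu)$. Let $j$ now denote a cheapest variety at $p$.

\medskip\noindent\emph{Case 1: $p_j\le2-\delta$.} Take any $E$-response. Buyers in group $j$ pay at most $p_j$. For $i\ne j$, let $l$ be the third variety. In the coordinates $(i,j,l)$, group $i$ consists of $v=(4,2,1)$ and $v'=(4,1,2)$. With $x=x(v)$, \eqref{eq:ic} and \eqref{eq:pay} give
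\[
\tau(v)=4x_i+2x_j+x_l-U(v),\qquad\tau(v')\le4-U(v)+x_j-x_l .
\]
Since $U(v)\ge2-p_j$, the sum of these payments is at most $8-2U(v)\le4+2p_j$. The three groups thus pay at most $2kp_j+4(k-k_j)$. If $p_j\le1$, profit is at most $\Lambda(\nu)$, because $\tau_L\le1$. If $p_j>1$, then $\tau_L\le\delta$, and profit is at most $\Lambda(\nu)+(1-\delta)(2k-10)\le\Lambda(\nu)$.

\medskip\noindent\emph{Case 2: $p_j>2-\delta$.} By Kakutani's theorem, there are masses $k_i'\in[0,k_i]$ and a probability vector $\lambda$ supported on the minimizers of $k_i'$ such that
\[
k_i'=k_i\ \text{ if }4-p_i<\delta(1+2\lambda_i),\qquad k_i'=0\ \text{ if }4-p_i>\delta(1+2\lambda_i).
\]
Let $L$ and the masses $k_i'$ wait, forming $\nu_0\in\mathcal F$, and let the others buy their favorite. Use the continuation $(\Lambda(\nu_0),\sum_i\lambda_iU^i)\in W(\nu_0)$. Waiting gives group $i$ the utility $\delta(1+2\lambda_i)\ge\delta$, while buying a non-favorite gives less than $\delta$. So this is a $W$-response.

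We have $\Lambda(\nu_0)=10+\sum_i2k_i'(3-2\lambda_i)$. Buyers in group $i$ who buy now pay $p_i\le3-2\lambda_i+(1-\delta)(1+2\lambda_i)$. Profit is therefore at most
\[
10\delta+\sum_i2k_i(3-2\lambda_i)+(1-\delta)\sum_i2k_i(1+2\lambda_i).
\]
The first sum is at most $6k-4\min_ik_i$ and the second is at most $10$. So profit is at most $\Lambda(\nu)$.

\medskip
By Lemma~\ref{lem:rec}(iii), $W\subseteq E$. In particular $\sigma$ has an equilibrium with profit $24$, and $w(\sigma)\le24$.

When only $L$ remains, $w\le10$. Selling any one variety at price $1$, with the other prices prohibitive, is then enforceable. The uniform lottery over these three outcomes is an equilibrium, and it gives each permutation of $(4,2,1)$ the utility $(3+1+0)/3=4/3$. With this continuation, the uniform price $4-4\delta/3$ has a response at $\sigma$ in which only $L$ waits. Its profit is $6(4-4\delta/3)+10\delta=24+2\delta\ge w(\sigma)$, so it is enforceable.
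\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:folk}]
Let $q^m$ be a monopoly price for $G$. Choose $\theta\in(0,1)$ slightly above $G([0,q^m))$, and let $c=\sup\{q:G([0,q))\le\theta\}$. Then $c\ge q^m$ is a $\theta$-quantile of $G$, and we may assume that $c(1-\theta)\ge\pi^m(G)-\epsilon/2$.

Divide valuations and prices by $s$, and masses by $\eta$. The market becomes $\sigma+\phi$, where $\phi$ consists of flat buyers with total mass $Z=1/\eta$ and values in an interval $[v_0,v_1]$, with $v_0=\min\operatorname{supp}G/s$. Profits in the original units are $s/Z$ times profits in the new units. Take $s$ and $\eta$ so small that $v_0\ge1000$ and $\theta Z\ge34$, and then take $\delta$ so large that
\[
\delta\ge0.99\qquad\text{and}\qquad(1-\delta)v_1Z\le0.4 .
\]
The buyers in $\sigma$ never pay more than their total surplus of $34$. A market-clearing vector has a price of at most $1$, so it earns at most $Z+34\le2Z$.

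\medskip\noindent\textbf{Step 1. Two delayed equilibria of $\sigma$.}
Let $y\in\{24.5,25\}$. Then $\delta y\ge24\ge w(\sigma)$ and $y/(24+2\delta)\le0.97$. By Proposition~\ref{prop:two} and Lemma~\ref{lem:rec}(iv), there is $e_y\in E(\sigma)$ with profit $y$ in which a flat buyer with value $v$ would get at most $0.97v$. Consequently, if $\phi'\le\phi$, any price vector with minimum in $(4,\,0.03v_0]$ has a response at $\sigma+\phi'$ in which all of $\phi'$ buys, all of $\sigma$ waits, and the continuation is $e_y$.

\medskip\noindent\textbf{Step 2. The low-profit equilibrium.}
Let $\phi'\le\phi$ have mass $z\ge34$, and let $\nu=\sigma+\phi'$. Let $e$ be the value of the response in Step 1 to the uniform price $5$, with continuation $e_{25}$. Its profit is $5z+25\delta$, and a flat buyer with value $v\ge v_0$ gets $v-5$. Consider any price vector, with minimum $q$.
\begin{itemize}
\item If $q\le4$, take any response. Flat buyers pay at most $4$, so profit is at most $4z+34\le5z$.
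\item If $4<q\le5+(1-\delta)v_1$, take the response in Step 1 with continuation $e_{24.5}$. Profit is at most $5z+0.4+24.5\delta\le5z+25\delta$.
\item If $q>5+(1-\delta)v_1$, let everybody wait, with continuation $e$. Flat buyers are willing to wait because $v-q\le\delta(v-5)$. Profit is $\delta(5z+25\delta)$.
\end{itemize}
Apply Lemma~\ref{lem:rec}(iii) to the correspondence that equals $\{e\}$ at $\nu$ and is empty elsewhere. It gives $e\in E(\nu)$, and hence
\begin{equation}\label{eq:low}
w(\nu)\le5z+25\delta\le6z .
\end{equation}

\medskip\noindent\textbf{Step 3. The high-profit equilibrium.}
Let $\phi'$ be the fraction $\theta$ of $\phi$ with the lowest values, splitting any atom at $c_0:=c/s$. Its mass is $z=\theta Z$. At $\nu=\sigma+\phi'$, the response in Step 1 to the uniform price $0.03v_0$ has profit at least $0.03v_0z$, so it is enforceable by \eqref{eq:low}. Let $d=250/v_0\le1/4$. Since $\delta d\cdot0.03v_0z\ge6z$, Lemma~\ref{lem:rec}(iv) gives $(R',U')\in E(\nu)$ with $U'(v\one)\le dv$ for all $v$.

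At $\sigma+\phi$, post the uniform price $q=c_0-\delta U'(c_0\one)\ge(1-d)c_0>4$. The function $v-\delta U'(v\one)$ is increasing. So there is a response in which $\phi-\phi'$ buys, $\sigma+\phi'$ waits, and the continuation is $(R',U')$. By Lemma~\ref{lem:rec}(ii), some equilibrium yields at least $(1-d)c_0(1-\theta)Z$. For small $s$ this amount exceeds $6Z$, so by \eqref{eq:low} the response just described is itself enforceable.

\medskip\noindent\textbf{Step 4. The interval of profits.}
In the original units, $\pi^c(\mu_{s,\eta})\le2s$. Step 2 with $\phi'=\phi$ gives an equilibrium with profit at most $6s$. Step 3 gives one with profit at least $(1-d)c(1-\theta)$, where $d\to0$ as $s\to0$. For small $s$, the first profit is at most $\epsilon$ and the second is at least $\pi^m(G)-\epsilon$. The set of equilibrium profits is convex by Lemma~\ref{lem:rec}(i).
\end{proof}

\subsection{Proofs of the Results in Section~\ref{sec:disc}}

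\begin{proof}[Proof of Proposition~\ref{prop:survive}]
Let $m_t$ be the expected mass of buyers remaining at the start of period $t$, and let $m_\infty=\lim_tm_t$. The expected continuation profit in period $t$ is at least $\underline v\,m_t$ by Lemma~\ref{lem:floor}, and at most $\overline v\,(m_t-m_\infty)$. Letting $t\to\infty$ gives $m_\infty=0$.

Now fix a stationary equilibrium, a market-clearing vector $p$, and $\theta\in(0,1)$. At the prices $(1-\theta)p$, almost every buyer can get utility at least $\theta\underline v$, so almost everybody buys by Lemma~\ref{lem:stat}. By \eqref{eq:tilt}, revenue is at least $1-\theta$ times the static revenue of $p$. Letting $\theta\to0$ and taking the supremum over $p$ proves the claim.
\end{proof}

\end{document}
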